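\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\title{Closed walks and the Bass trace conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modulo a prime power, an idempotent matrix over an integral group ring
is the adjacency matrix of a finite graph whose edges are labelled by
group elements. By rotating closed walks in this graph, we obtain a
short proof of Linnell's restriction on the Hattori--Stallings rank.
We also give a short deduction of the criterion of Berrick and
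Hesselholt for the Bass trace conjecture. Both proofs start from the
definitions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group, let $C(G)$ be its set of conjugacy classes, and
let $\Z[C(G)]$ be the free abelian group on this set. For a square
matrix $a$ over $\Z[G]$, we define $\tr(a)\in\Z[C(G)]$ by adding the
diagonal entries and replacing each group element $g$ by its class
$[g]$. A finitely generated projective right $\Z[G]$-module $P$ is
isomorphic to the image of an idempotent matrix $e$, and its
Hattori--Stallings rank~\cite{hattori,stallings} is the finite sum
$$r(P)=\tr(e)=\sum_{[g]\in C(G)} r(P)(g)\,[g].$$
The Bass trace conjecture~\cite{bass} for $G$ is the assertion that
$r(P)(g)=0$ for all such $P$ and all $g\neq1$.

In this paper, we show by counting closed walks in a finite graph that
$r(P)$ is fixed by the power maps $[g]\mapsto[g^s]$. This gives a
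proof in less than a page of the following theorem of
Linnell~\cite[Lemma~4.1]{linnell}, in the form given to it by Berrick
and Hesselholt~\cite[Theorem~A]{bh}.

\begin{lettertheorem}\label{thmA}
Let $P$ be a finitely generated projective module over the integral
group ring of a group $G$. For each $g\in G$ with $r(P)(g)\neq0$,
there is an integer $m\geqslant1$ such that $g$ is conjugate to
$g^{s^m}$ for every integer $s\geqslant1$.
\end{lettertheorem}

We know of two earlier approaches. Berrick and Hesselholt obtain the
invariance of $r(P)$ under the power maps from the cyclotomic trace
and a calculation of $\operatorname{TR}_0(\Z[G])$. We follow them in
the short passage from this invariance to the theorem. Closer to ours
is Linnell's algebraic approach, which rests on work of
Cliff~\cite{cliff}; see also~\cite[Theorem~3.32]{emmanouil}.\footnote{We
describe the method of these three texts from memory. No proof below
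depends on them.} Its starting point is Cliff's formula, valid in any
ring $B$ for $p$ prime and $N\geqslant k\geqslant1$:
$$\Bigl(\sum_i b_i\Bigr)^{p^N}\equiv
\sum_{i_1,\dots,i_t}(b_{i_1}\cdots b_{i_t})^{p^{N-k+1}}
\mod p^kB+[B,B],\qquad t=p^{k-1}.$$
When this is applied to a matrix over $\Z[G]$, the terms on the right
carry coefficients that vary with $N$. A second, arithmetic, step is
needed to compare these coefficients for different large $N$.

Our simplification is to get rid of the coefficients at the outset. We
give up exact idempotence and replace $e$ by a matrix with nonnegative
coefficients that agrees with it modulo $p^k$. Such a matrix is the
adjacency matrix of a labelled graph with multiple edges, in which
every walk counts exactly once. The single observation that a closed
walk of length $p^k$ either has $p^k$ distinct rotations or repeats a
shorter walk $p$ times then finishes the argument. The general power
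formula, the auxiliary exponent $N$, and the comparison of
coefficients all disappear; even Fermat's little theorem is not used.

The rotation argument itself is classical. It is the necklace proof of
Fermat's theorem, and it also underlies Cliff's formula. For the
trivial group, Lemma~\ref{walks} below is the Gauss congruence for
traces of integer matrices, where the reduction to nonnegative
matrices and periodic orbits is a known device;
see~\cite{bgw,steinlein} for accounts of that congruence. The
description of $\tr(a^n)$ by labelled walks is familiar from the
theory of gain graphs~\cite{cd}. What we contribute is the use of
these devices to prove Theorem~\ref{thmA}. From it, we deduce the
other main result of Berrick and Hesselholt~\cite[Theorem~B]{bh}.

\begin{lettertheorem}\label{thmB}
A group $G$ satisfies the Bass trace conjecture provided that, for
each subgroup $C\subseteq G$ isomorphic to the additive group $\Q$,
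there is a normal subgroup $N\subseteq G$ such that the image of $C$
in $G/N$ is central and nontrivial.
\end{lettertheorem}

Here the commutator calculation of~\cite{bh} is replaced by the remark
that $\Q$ has no nontrivial cyclic quotient.

A recent preprint of OpenAI~\cite{openai} shows, by a much longer
geometric argument, that the rank vanishes at all elements of infinite
order, even over $\mathbb{C}[G]$. It derives the Bass trace conjecture
for every group by quoting Theorem~\ref{thmA} for the elements of
finite order. Thus Theorem~\ref{thmA} is an input to that work, and
the proof below supplies this input. We make no use of~\cite{openai}.

Sections~\ref{section1} and~\ref{section2} contain the complete proofs
of both theorems. Section~\ref{section3} bounds the exponent $m$ and
recovers the supplementary statements of~\cite{linnell,bh}. A
congruence modulo $q$ between matrices over $\Z[G]$, or between
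elements of $\Z[C(G)]$, is always meant coefficient by coefficient.

\section{Closed walks}\label{section1}

In this section, we prove that the rank is fixed by the power maps.
For $s\geqslant1$, let $\varphi_s$ denote both the map
$[g]\mapsto[g^s]$ of $C(G)$ and its additive extension to $\Z[C(G)]$.
These maps satisfy $\varphi_s\circ\varphi_t=\varphi_{st}$.

\begin{lemma}\label{walks}
Let $a$ be a $d\times d$ matrix over $\Z[G]$ whose entries have
nonnegative coefficients, let $p$ be a prime, and let $q=p^k$ with
$k\geqslant1$. Then
$$\tr(a^q)\equiv\varphi_p(\tr(a^{q/p}))\pmod q.$$
\end{lemma}

\begin{proof}
Write each entry $a_{ij}$ as a sum of elements of $G$, with
repetitions allowed. Form the directed graph on the vertices
$1,\dots,d$ that has, for each summand of $a_{ij}$, an edge from $i$
to $j$ labelled by that summand. Let $W_n$ be the finite set of closed
walks of length $n$, that is, of sequences of edges
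$w=(x_1,\dots,x_n)$ in which $x_i$ ends where $x_{i+1}$ begins, the
indices being read modulo $n$. Let $[w]\in C(G)$ be the class of the
product of the labels of $x_1,\dots,x_n$, in this order. By the
definition of the matrix product,
$$\tr(a^n)=\sum_{w\in W_n}[w].$$

The group $\Z/q\Z$ acts on $W_q$ by rotating the sequences. This does
not change $[w]$, because $gh$ and $hg$ are conjugate. Hence, each
free orbit contributes a multiple of $q$ to $\tr(a^q)$. Every
nontrivial subgroup of $\Z/q\Z$ contains $q/p$, so the walks outside
the free orbits are exactly those fixed by rotation through $q/p$
places. These are the $p$-fold repetitions $v\cdots v$, one for each
$v\in W_{q/p}$. Since $[v\cdots v]=\varphi_p([v])$, they contribute
$\varphi_p(\tr(a^{q/p}))$.
\end{proof}

\begin{prop}\label{fixed}
If $P$ is a finitely generated projective $\Z[G]$-module, then
$\varphi_s(r(P))=r(P)$ for all $s\geqslant1$.
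\end{prop}

\begin{proof}
We may assume that $s=p$ is a prime. Write $r(P)=\tr(e)$ with $e$
idempotent. Given $q=p^k$ with $k\geqslant1$, let $a$ be the matrix
obtained from $e$ by replacing each coefficient by its least
nonnegative residue modulo $q$. Then $a^n\equiv e^n=e\pmod q$ for all
$n\geqslant1$, so Lemma~\ref{walks} gives
$$r(P)\equiv\tr(a^q)\equiv\varphi_p(\tr(a^{q/p}))
\equiv\varphi_p(r(P))\pmod q.$$
The coefficients of $r(P)-\varphi_p(r(P))$ are therefore integers
divisible by every power of $p$, and so they are zero.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{section2}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $S\subseteq C(G)$ be the finite set of classes with nonzero
coefficient in $r(P)$. The equation $r(P)=\varphi_s(r(P))$ shows that
$S\subseteq\varphi_s(S)$. Since $\varphi_s(S)$ has at most $|S|$
elements, it follows that $\varphi_s$ permutes $S$. Hence, with
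$m=|S|!$, the map $\varphi_{s^m}=(\varphi_s)^m$ is the identity on $S$
for every $s\geqslant1$. In particular, $[g^{s^m}]=[g]$.
\end{proof}

The construction of the subgroup in the next statement goes back to
Linnell~\cite{linnell}.

\begin{cor}\label{rationals}
If $g\neq1$ and $r(P)(g)\neq0$, then there is a subgroup
$C\subseteq G$ containing $g$ such that
\begin{enumerate}
\item[(i)] $C$ is isomorphic to $\Q$;
\item[(ii)] $C$ is a union of cyclic groups, each generated by a
conjugate of $g$;
\item[(iii)] $C$ has trivial image in every quotient of $G$ in which
$g$ becomes central.
\end{enumerate}
\end{cor}

\begin{proof}
Let $m$ be as in Theorem~\ref{thmA}. The order of $g$ is infinite, for
if $g^s=1$ with $s\geqslant1$, then $g$ would be conjugate to
$g^{s^m}=1$. For every $n\geqslant1$, each conjugate of $g$ is also a
conjugate of $g^{n^m}$, and hence is the $n^m$-th power of a conjugate
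of $g$. So we can successively choose conjugates $g_1=g,g_2,g_3,\dots$
of $g$ with $(g_n)^{n^m}=g_{n-1}$ for $n\geqslant2$. Let $C$ be the
increasing union of the infinite cyclic groups $\langle g_n\rangle$.
Then (ii) holds, and $g_n\mapsto1/(n!)^m$ defines an isomorphism of
$C$ onto $\Q$.

In a quotient in which $g$ becomes central, all the $g_n$ have the
same image, so the image of $C$ is cyclic. It is also divisible,
by~(i), and is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $r(P)(g)\neq0$ for some $P$ and some $g\neq1$. The
subgroup $C$ of Corollary~\ref{rationals} is isomorphic to $\Q$ and
contains $g$. By part~(iii), its image in a quotient of $G$ is trivial
whenever it is central. This contradicts the hypothesis on $G$.
\end{proof}

\section{Further consequences}\label{section3}

We begin with the exponent. If $n$ nontrivial classes occur in $r(P)$,
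then the value of $m$ given in~\cite{bh} is the least common multiple
of $1,\dots,n$. Since the power maps commute, a value $m\leqslant n$
suffices for each $g\neq1$.

\begin{cor}\label{exponent}
Suppose that $r(P)(g)\neq0$. The set $O=\{[g^s]\mid s\geqslant1\}$ is
finite, all its members have the same coefficient in $r(P)$, and
Theorem~\ref{thmA} holds with $m=|O|$.
\end{cor}

\begin{proof}
We saw that each $\varphi_s$ permutes the finite support $S$ of
$r(P)$. It preserves the coefficients, by Proposition~\ref{fixed}.
These permutations commute and are closed under composition, so they
form a finite abelian group $\Gamma$, and $O$ is the orbit of $[g]$.
The quotient of $\Gamma$ by the stabilizer of $[g]$ has order $|O|$.
Hence, the $|O|$-th power of every element of $\Gamma$ fixes $[g]$.
\end{proof}

Next, we recover the remaining properties of $C$ listed
in~\cite[Corollary~2.1]{bh}. Part~(i) below is due to Linnell, and
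part~(ii) to Berrick and Hesselholt. We write $[x,y]=xyx^{-1}y^{-1}$
and let $[G,g]$ be the subgroup generated by the $[x,g]$ with
$x\in G$.

\begin{cor}
The subgroup $C$ of Corollary~\ref{rationals} can be chosen so that
\begin{enumerate}
\item[(i)] $C$ lies in a finitely generated subgroup $H\subseteq G$
and meets only finitely many conjugacy classes of $H$;
\item[(ii)] the normal closure of $C$ in $G$ is $[G,g]=[G,C]$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $r(P)=\tr(e)$ with $e$ idempotent, and let $H$ be generated by
the finitely many group elements that occur in $e$. The trace of $e$
in $\Z[C(H)]$ maps to $r(P)$, so it has a nonzero coefficient at some
element of $H$ that is conjugate in $G$ to $g$. After conjugating $e$
and $H$, we may assume that this element is $g$. We construct $C$ by
applying Corollary~\ref{rationals} to $H$; its three properties then
hold in $G$ as well. Every element of $C$ is conjugate in $H$ to a
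power of $g$. By Corollary~\ref{exponent}, the positive powers of $g$
lie in finitely many classes of $H$, and hence so do their inverses.
This proves~(i).

The subgroup $[G,g]$ is normal, since
$y[x,g]y^{-1}=[yx,g][y,g]^{-1}$, and $g$ becomes central in
$G/[G,g]$. So $C\subseteq[G,g]$, by Corollary~\ref{rationals}(iii).
The normal closure $N$ of $C$ thus satisfies
$N\subseteq[G,g]\subseteq[G,C]\subseteq N$, which proves~(ii).
\end{proof}

\begin{example}
Let $G$ be finite. Corollary~\ref{rationals} shows that $r(P)(g)=0$
for $g\neq1$. The character of $\Q\otimes P$ at $g$ is the trace of
the $\Q$-linear map $x\mapsto exg$ of $\Q[G]^d$, and this equals
$r(P)(g^{-1})$ times the order of the centralizer of $g$;
compare~\cite{hattori}. So the character is $r(P)(1)$ times the
regular character, and we recover Swan's theorem~\cite{swan} that
$\Q\otimes P$ is a free $\Q[G]$-module.
\end{example}

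Finally, we indicate why Lemma~\ref{walks} is needed for prime powers
and not only for primes.

\begin{example}
Let $G$ be cyclic of prime order $p$, and let $x=p\sum_{g\in G}[g]$.
Then $\varphi_\ell(x)=x$ for every prime $\ell\neq p$, and
$\varphi_p(x)=p^2[1]\equiv x\pmod p$. Thus the congruences modulo
primes do not prevent $x$ from being a rank, although no $g\neq1$
satisfies the conclusion of Theorem~\ref{thmA}. The congruence modulo
$p^2$ excludes it.
\end{example}

\end{document}
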